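\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{fact}{Fact}
\newtheorem{sigmodel}{Signal Model}
\renewcommand{\thesigmodel}{\Alph{sigmodel}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\xhat}{\hat{x}}
\newcommand{\xtil}{\tilde{x}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{CUSUM-CS: Stable Recursive Sparse Recovery at the Optimal Measurement Rate, Without Initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recursive recovery of a sequence of $S$-sparse vectors of length $m$ from $n$ noisy linear measurements per time instant, when about $S_a\ll S$ indices join the support at each instant. The stability theorems for LS-CS and modified-CS need an exact initial support, bounded noise, lower bounds on the coefficient magnitudes, and $n=\Omega(S\log(m/S))$, which is the order needed without any use of the past. We give a polynomial-time recursive algorithm, CUSUM-CS, that is stable with $n=O(S+S_a\log(m/S_a))$ Gaussian measurements drawn anew at each instant. This order is optimal. The algorithm needs no initial support, tolerates Gaussian noise, and recovers after losing track. Here ``stable'' means that, at every instant after a short transient, the error is within a constant factor of the noise, except with a probability $e^{-\Omega(n)}$ that does not grow with time. The main theorem holds for arbitrary signal sequences. It also yields guarantees for coefficients that grow arbitrarily slowly and for all stationary stochastic signal models, with no minimum magnitude. Finally, we show that no deterministic guarantee can improve on the order $S\log(m/S)$.
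\end{abstract}

\section{Introduction}

Suppose that a sparse signal evolves in time, and that each new frame must be estimated from a few noisy linear measurements as soon as they arrive. Dynamic MRI and compressive video are typical instances. In such data the nonzero values may vary considerably while the set of significant coefficients changes slowly \cite{lscs,review}. Let $m$ be the signal length, $S$ the support size, $S_a$ the number of support additions per frame, $n$ the number of measurements per frame, and $\eps$ the noise norm.

Compressive sensing (CS), applied to each frame separately, achieves error $O(\eps)$ with $n=O(S\log(m/S))$ \cite{fr}. Vaswani \cite{lscs} proposed LS-CS, which feeds back the previous support estimate, and proved that its errors stay bounded over time \cite[Theorem 2]{lscs}. That theorem assumes an exact initial support, bounded noise, a bound on the number of false detections, well separated addition times, and fast growth of new coefficients. The separation was removed in \cite{allerton}. The strongest results of this kind that we know are those of Zhan and Vaswani for modified-CS \cite{zv}. Their Theorem 3.2 gives error $7.5\eps$ at all times if the initial support is exact, the noise is bounded, at most $S_a$ nonzero entries are below $15\eps$, and the restricted isometry constant satisfies $\delta_{S+6S_a}\le0.207$. All these theorems need a restricted isometry of order at least $S$, hence $n=\Omega(S\log(m/S))$. Their gain over frame-by-frame CS is at most a constant factor.

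Can slow support change reduce the \emph{order} of $n$ over an unlimited time horizon? The difficulty is that, below the static order, some failures are unavoidable (Proposition \ref{prop:det}). An induction that assumes a good previous estimate then breaks down at the first failure. The algorithm must be able to find the support again, although no single frame has enough measurements for this. Our solution feeds back a \emph{cost} for each index in place of a support estimate. Costs fall as evidence accumulates, and a frame that cannot be reconstructed still supplies evidence of order $n$. We prove the following.
\begin{enumerate}
\item For \emph{every} signal sequence and \emph{every} $t$, with probability $1-e^{-\Omega(n)}$, the error is at most a constant times a level $\rho_t$ given by an explicit deterministic recursion (Theorem \ref{thm:main}).
\item For the signals covered by \cite[Theorem 2]{lscs} or \cite[Theorem 3.2]{zv}, $n=O(S+S_a\log(m/S_a))$ gives $\rho_t=\eps$ after $O(\log m)$ frames, with no initialization. This order of $n$ is optimal (Proposition \ref{prop:rate}). When $S_a\le S/\log m$ it is $O(S)$.
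\item For the signal model of \cite{lscs}, all conditions on magnitudes, growth rates and addition times can be dropped, at the price of at most a factor $O(\log\log m)$ in the $S_a$ term.
\item Time-invariant bounds hold for every stationary stochastic signal model. Stability under a stochastic model is the open question posed in \cite[Sec.~VI]{lscs}.
\end{enumerate}
These results concern a new algorithm and not LS-CS itself. They use Gaussian matrices that change with time and are independent of the signal and the noise. The constants are explicit but large; the improvement is in the order of $n$ and in the hypotheses.

Among other related work, Mansour and Saab \cite{ms} obtain the order $S+S_a\log(m/S_a)$ for a single frame when an accurate support estimate is supplied. Mota et al.\ \cite{mota} obtain a similar saving recursively, also with new Gaussian matrices, but for noise-free data, a finite horizon and a full-rate initialization. The tracking bounds of \cite{brr,cbr} depend on how fast or how predictably the signal \emph{values} change. Soft support information is propagated in \cite{zs,cbr}, without a guarantee of the present kind. Ramesh, Murthy and Tyagi \cite{rmt} accumulate squared correlations over frames to recover a \emph{fixed} support.

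Several ingredients are borrowed. The decoder is the weighted square-root Lasso \cite{bcw,abb}, and Lemma \ref{lem:cs} is a variant of the Gaussian width bounds for weighted sparsity in \cite{bw}. The residual correction is the usual debiasing step \cite{jm}. The cost update is a capped form of Page's cumulative sum (CUSUM) statistic \cite{page}, and its accounting resembles that for multiplicative weights with a shifting target \cite{aw}. The deterministic recursion is in the spirit of state evolution \cite{dmm}. The new parts are the feedback loop built from these and the proof that its failures do not accumulate.

Sec.~\ref{sec:alg} describes the algorithm and Sec.~\ref{sec:one} analyzes one time step. Stability is established in Sec.~\ref{sec:stab}, and Sec.~\ref{sec:lower} gives lower bounds. All proofs are in the Appendix.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $M'$ for the transpose, $v_U$ for the restriction of $v$ to the index set $U$, and $s_+:=\max(s,0)$. Scalar operations and inequalities act on vectors entrywise. Logarithms are natural. For a positive vector $c$, let $\|v\|_c:=\sum_i\sqrt{c_i}\,|v_i|$.

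\subsection{Problem Definition}
At times $t=1,2,\dots$ we observe $A_t$ and
\[
y_t=A_tx_t+w_t,\qquad x_t\in\mathbb{R}^m,\quad y_t\in\mathbb{R}^n,
\]
where $n<m$ is even. Let $N_t$ be the support of $x_t$, and let $a_t:=|N_t\setminus N_{t-1}|$ with $N_0:=\emptyset$. An algorithm is recursive if it carries only one vector of length $m$ from one time to the next. Put
\[
k:=n/2,\qquad K:=10^{-6}n,\qquad L:=\lceil\log(m/n)\rceil+5\ \ge 6 .
\]

\begin{ass}\label{ass}
The following hold throughout Secs.~\ref{sec:alg}--\ref{sec:stab}.
\begin{enumerate}
\item \emph{Measurements.} The entries of $A_t$ are i.i.d.\ $\Nor(0,1/n)$, and $K\ge L$.
\item \emph{Noise.} For some $\eps>0$ and all $t$, $\Prob(\|w_t\|>\eps)\le e^{-7K}$.
\item \emph{Independence.} $A_1,w_1,A_2,w_2,\dots$ are mutually independent, and $(x_t)$ is a fixed sequence.
\end{enumerate}
\end{ass}
Gaussian noise $\Nor(0,\sigma^2I)$ qualifies with $\eps=2\sigma\sqrt n$. By conditioning, so does any noise sequence that is bounded by $\eps$ and independent of the matrices. Random signals independent of the matrices and the noise are handled in the same way.

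\section{CS with Cumulative Sum Weights (CUSUM-CS)}\label{sec:alg}

Split the rows into two halves and multiply each by $\sqrt2$. This gives
\[
y_t^{(1)}=F_tx_t+w_t^{(1)},\qquad y_t^{(2)}=B_tx_t+w_t^{(2)},
\]
where $F_t,B_t$ are independent $k\times m$ matrices with $\Nor(0,1/k)$ entries. The first half is used to estimate $x_t$, and the second to learn what this estimate missed.

The state is a cost vector $c_t$. Roughly, $c_{t,i}$ is proportional to the number of measurements spent on index $i$ if it is active. It is $L$ for an unexpected index and a constant for a familiar one. Not too many indices may be cheap at once.

\begin{definition}[Admissible costs]
A vector $c\in[2,L]^m$ is admissible if $\sum_ie^{-c_i}\le k$.
\end{definition}

\subsection{The CUSUM-CS Algorithm}
Set $c_{1,i}=L$ for all $i$. This is admissible because $me^{-L}\le2e^{-5}k$. For $t\ge1$ do the following.
\begin{enumerate}
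\item \emph{Weighted CS.} Let $\xhat_t$ be a minimizer, with at most $k$ nonzero entries, of
\begin{equation}\label{eq:lasso}
\|y_t^{(1)}-F_t\beta\|+\lambda\|\beta\|_{c_t},\qquad\lambda:=5/\sqrt k .
\end{equation}
\item \emph{Residual.} Compute
\[
r_t=y_t^{(2)}-B_t\xhat_t,\qquad \xtil_t=\xhat_t+B_t'r_t,\qquad z_t=\sqrt k\,\xtil_t/\|r_t\| .
\]
If $r_t=0$, take $z_{t,i}^2=\infty$ where $\xtil_{t,i}\ne0$ and $z_{t,i}=0$ elsewhere.
\item \emph{Cost update.} Compute
\begin{equation}\label{eq:update}
\bar c=\min\{L,\ (c_t-z_t^2/100)_++2\}.
\end{equation}
Set $c_{t+1}=\bar c$ if $\bar c$ is admissible, and $c_{t+1}=c_t$ otherwise.
\item \emph{Detection and LS (optional).} Set $\hat N_t=\{i:|\xtil_{t,i}|>\alpha\}$ and compute the least squares (LS) estimate on $\hat N_t$.
\item Output $\xhat_t$ and feed back $c_{t+1}$.
\end{enumerate}
Problem (\ref{eq:lasso}) is convex. From any minimizer $\beta_0$, one with at most $k$ nonzero entries is obtained as a basic solution of the linear program $\min\{\|\beta\|_{c_t}:F_t\beta=F_t\beta_0\}$. Steps 1--3 use no knowledge of $S$, $S_a$ or $\eps$, and the threshold $\alpha$ has no effect on later times.

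\section{Bounding the Error at One Time}\label{sec:one}

We drop the subscript $t$ in this section. The cost vector $c$ is fixed and admissible, and $c^+$ denotes its update.

\begin{lemma}[Weighted CS error bound]\label{lem:cs}
With probability at least $1-e^{-k/200}$, every $\bar x$ supported on a set $U$ with $\sum_{i\in U}c_i\le9K$ satisfies $\|\xhat-\bar x\|\le4.4\,\|y^{(1)}-F\bar x\|$.
\end{lemma}

Thus each coefficient can either be included in $U$, at its cost, or be treated as noise. The next definition takes the cheaper option for each index, given a target error level $\rho$.

\begin{definition}[Load]
For $\rho>0$, let $\Psi(c,x,\rho):=\sum_i\min\{c_i,\ Kx_i^2/\rho^2\}$.
\end{definition}
The load is nondecreasing in $c$. It is continuous and nonincreasing in $\rho$, and tends to zero as $\rho\to\infty$.

\begin{theorem}[One step of CUSUM-CS]\label{thm:one}
Let $\rho\ge\eps$ satisfy $\Psi(c,x,\rho)\le9K$. There are an event $\Ev$ with $\Prob(\Ev^c)\le e^{-6K}$ and a random vector $\nu\ge0$ with
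\begin{equation}\label{eq:mgf}
\E\exp\Big(\sum_{i\in G}\nu_i\Big)\le e^{|G|}\quad\text{for every fixed index set }G,
\end{equation}
such that, on $\Ev$,
\begin{align}
\|x-\xhat\|&\le36\rho,\qquad K(\xtil-x)^2\le\rho^2\nu,\label{eq:oneerr}\\
c^+&\le\min\{L,\ (c-Kx^2/\rho^2)_++\nu+2\}.\label{eq:onecost}
\end{align}
\end{theorem}

Both results are proved in Appendix \ref{app:one}. Inequality (\ref{eq:onecost}) says that, up to a constant drift and a light-tailed fluctuation, each cost falls by its share of the load. If the level $\eps$ is out of reach, we can choose $\rho$ to make the load exactly $9K$. So a poorly reconstructed frame is always an informative one.

\section{CUSUM-CS Stability}\label{sec:stab}

We compare the algorithm with a deterministic version of itself, which has capacity $K$ in place of $9K$ and forgets faster.

\begin{definition}[Reference recursion]\label{def:ref}
Let $q_{1,i}=L$ for all $i$, and for $t\ge1$ let
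\begin{equation}\label{eq:ref}
\rho_t:=\min\{\rho\ge\eps:\Psi(q_t,x_t,\rho)\le K\},\qquad
q_{t+1}:=\min\{L,\ (q_t-Kx_t^2/\rho_t^2)_++5\}.
\end{equation}
Time $t$ is \emph{overloaded} if $\rho_t>\eps$. In that case $\Psi(q_t,x_t,\rho_t)=K$.
\end{definition}
There are two questions. Does the algorithm keep up with $\rho_t$ at arbitrarily late times? And for which signals is $\rho_t=\eps$? Only the second needs a signal model.

\subsection{Signal Models}

\begin{sigmodel}[Few small entries]\label{modA}
At all times $|N_t|\le S$, and at most $S_b$ nonzero entries of $x_t$ have magnitude below $\eps\sqrt{L/K}$. Also, $a_t\le S_a$ for $t\ge2$. The values are otherwise arbitrary.
\end{sigmodel}

The \emph{age} of $i\in N_t$ is the largest $j$ such that $i\in N_t\cap\dots\cap N_{t-j+1}$.

\begin{sigmodel}[Gradual growth at any speed]\label{modB}
At all times $|N_t|\le S$. After $t=1$, any $d$ consecutive times contain at most $S_a$ additions in total, where $d\ge1$ is an integer. While an index stays in the support, its magnitude divided by its age does not increase.
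\end{sigmodel}

\begin{sigmodel}[Stochastic]\label{modC}
The process $(x_t)$ is strictly stationary and independent of the matrices and the noise, with $\E|N_t|\le S$ and, for $t\ge2$, $\E a_t\le S_a$.
\end{sigmodel}

\subsection{Three Key Lemmas}\label{sec:key}
Let $\hat\rho_t$ be the smallest $\rho\ge\rho_t$ with $\Psi(c_t,x_t,\rho)\le9K$. It depends only on the past. Apply Theorem \ref{thm:one} at time $t$, conditionally on the past, with $\rho=\hat\rho_t$, and call the resulting event and vector $\Ev_t$ and $\nu_t$. Time $t$ is \emph{failed} if $\Ev_t$ does not occur, \emph{late} if $\Ev_t$ occurs and $\hat\rho_t>\rho_t$, and \emph{bad} if it is failed or late. Define
\[
D_t:=(c_t-q_t)_+,\qquad G_t:=\{i:q_{t,i}\le Kx_{t,i}^2/\rho_t^2\}.
\]
The set $G_t$ is deterministic. Since $q_t\ge5$ and $\Psi(q_t,x_t,\rho_t)\le K$, we have $|G_t|\le K/5$.

Failed times are rare by Theorem \ref{thm:one}, so the task is to control late times. The first lemma shows that a late time removes much more of the excess cost $D_t$ than any bad time creates.

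\begin{lemma}[Excess cost]\label{lem:excess}
For each $s$ there are vectors $R_s,X_s\ge0$, with $R_s\le D_s$ and $R_s$ supported on $G_s$, such that
\[
D_{s+1}\le(D_s-R_s+X_s+\nu_s-3)_+ .
\]
Moreover, $\|X_s\|_1\le K$; $X_s=0$ unless $s$ is bad; and $\|R_s\|_1\ge8K$ if $s$ is late.
\end{lemma}

A \emph{chain} is a set of times $\Lambda=\{s_1<\dots<s_j\}$ whose consecutive differences are at most $L$. Put $\tau:=\max(1,s_1-L)$. A \emph{visit} is a pair $(s,i)$ with $s\in\Lambda$ and $i\in G_s$. For a visit, let $s^-$ be the time of the preceding visit with the same $i$, or $\tau$ if there is none. Define
\[
M_{s,i}:=\max_{s^-\le\ell\le s}\ \sum_{l=\ell}^{s-1}(\nu_{l,i}-2),\qquad W(\Lambda):=\sum_{\text{visits }(s,i)}M_{s,i}.
\]
The other two lemmas show that many late times in a chain force $W$ to be large, and that this is unlikely.

\begin{lemma}[Counting late times]\label{lem:chain}
If the bad times in $[\tau,s_j]$ are exactly those of $\Lambda$, and $j'$ of them are late, then $8Kj'\le Kj+W(\Lambda)$.
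\end{lemma}

\begin{lemma}[Fluctuations]\label{lem:noise}
For each fixed chain with $j$ elements, $\E e^{W(\Lambda)}\le e^{Kj/10}$.
\end{lemma}

The proofs are in Appendix \ref{app:key}.

\subsection{The Main Result}

\begin{theorem}[CUSUM-CS stability]\label{thm:main}
Let Assumption \ref{ass} hold, and let $x_1,x_2,\dots$ be any sequence in $\mathbb{R}^m$. For every $t\ge1$ and $\delta\in(0,1)$,
\begin{align*}
\Prob\big(\|x_t-\xhat_t\|\le36\rho_t\big)&\ge1-e^{-K},\\
\Prob\Big(\|x_t-\xtil_t\|_\infty\le\rho_t\sqrt{\log(em/\delta)/K}\Big)&\ge1-e^{-K}-\delta .
\end{align*}
Furthermore, the levels $\rho_t$ of (\ref{eq:ref}) satisfy the following.
\begin{enumerate}
\item For any sequence and any $T$, $\rho_t=\eps$ for all but at most $K^{-1}\sum_{t\le T}(5|N_t|+La_t)$ times $t\le T$.
\item Under Signal Model \ref{modA}, if $K\ge10S+2L(S_a+S_b)$, then $\rho_t=\eps$ for all $t\ge2SL/K$.
\item Under Signal Model \ref{modB}, if $K\ge72S+2LS_a\big(1+12(1+\log L)/d\big)$, then $\rho_t=\eps$ for all $t\ge2L^2$.
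\item Under Signal Model \ref{modC}, with $\mu:=7S+LS_a$, we have $\Prob(\rho_t>\eps)\le\mu/K$ for all $t\ge L$. If in addition the $m$ coordinate processes are independent and $K\ge7\mu$, then $\Prob(\rho_t>\eps)\le2L^2e^{-K/(4L)}$ for all $t\ge2L^2$.
\end{enumerate}
\end{theorem}

The error bounds are proved in Appendix \ref{app:main}, and statements 1--4 in Appendix \ref{app:ref}. The $\ell_\infty$ bound immediately controls the support estimate.

\begin{corollary}[Misses and extras]\label{cor}
Let $\alpha=\eps\sqrt{\log(em/\delta)/K}$. At any time with $\rho_t=\eps$, with probability at least $1-e^{-K}-\delta$,
\[
\{i:|x_{t,i}|>2\alpha\}\subseteq\hat N_t\subseteq N_t .
\]
On this event there are no extras. If all nonzero entries exceed $2\alpha$ in magnitude, there are no misses either, and step 4 returns the genie-aided LS estimate.
\end{corollary}

\subsection{Discussion and Extensions}

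\emph{Comparison with LS-CS.} The noise condition of \cite[Theorem 2]{lscs} gives $\|w_t\|\le\eps$, where $2\eps$ is the deletion threshold used there. Its condition 5 forces the constant coefficients to exceed $4\eps$. Only the increasing and decreasing coefficients can be small, so these signals obey Model \ref{modA} with $S_b=2S_a$. For $1\le S_a\le S$, statement 2 therefore applies once
\begin{equation}\label{eq:rate}
n\ge C\,\big(S+S_a\log(m/S_a)\big)
\end{equation}
for an absolute constant $C$, and the transient lasts at most $L/5$ frames. By contrast, condition 3b of that theorem requires a squared restricted orthogonality constant below $1/(128SS_a)$. For a Gaussian matrix this means $n=\Omega(S^2S_a)$.

The signal model of \cite{lscs} consists of linear growth, a plateau and a decay. It obeys Model \ref{modB} for \emph{every} choice of its parameters. Statement 3 thus needs no counterpart of conditions 1, 2 and 4--7 of \cite[Theorem 2]{lscs}. It holds under (\ref{eq:rate}) when $d\ge\log L$, and with an extra factor $\log L$ in the $S_a$ term for any $d$.

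\emph{Comparison with modified-CS.} The signals of \cite[Theorem 3.2]{zv} obey Model \ref{modA} with $S_b=S_a$, so (\ref{eq:rate}) suffices for them too. The notion of a small entry is also weaker here. If each measurement has noise of size $\sigma$, the cutoff $15\eps$ of that theorem has order $\sigma\sqrt n$. The cutoffs in Model \ref{modA} and in Corollary \ref{cor} (with $\delta=1/m$) are $O(\sigma\sqrt{\log m})$.

\emph{Stochastic models.} The model suggested in \cite[Sec.~VI]{lscs} has random support changes, random walks with drift during growth and decay, and stationary values in between. Any stationary version of it is a case of Model \ref{modC}, whatever the law of the values. Theorem \ref{thm:main} gives $\Prob(\|x_t-\xhat_t\|>36\eps)\le e^{-K}+\Prob(\rho_t>\eps)$, and statement 4 bounds the last term uniformly in time.

\emph{Finitely many matrices suffice.} Under statement 2, start a new copy of the algorithm every $L$ frames, run each copy for $2L$ frames, and report the output of the older running copy. Model \ref{modA} is preserved when an initial segment is deleted, and each copy sees only $2L$ consecutive matrices. Hence the same guarantee holds when $2L$ independent matrices are drawn once and reused cyclically.

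\section{Lower Bounds}\label{sec:lower}

The first bound shows that (\ref{eq:rate}) is optimal among nonadaptive measurement schemes. The second shows that a guarantee with no exceptional probability, such as those of \cite{lscs,zv}, cannot achieve it. Both adapt standard static arguments \cite{pw,dipw} and are proved in Appendix \ref{app:lower}.

\begin{proposition}[The rate is optimal]\label{prop:rate}
Let $1\le S_a\le S<m$, let $w_t\sim\Nor(0,\sigma^2I)$ be i.i.d., and let $\eps=2\sigma\sqrt n$. Let the matrices have any law that does not depend on the signal or the noise, with each column of expected squared norm at most one. Suppose that, at some time $t\ge2$, a causal estimator has error at most $C\eps$ with probability at least $1/2$ for each sequence in Model \ref{modA} with $S_b=S_a$. Then
\[
n\ge S\qquad\text{and}\qquad n\log(1+36C^2)\ge\frac{S_a}{2}\log\frac{m}{4S_a}-2\log2 .
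\]
\end{proposition}

\begin{proposition}[Deterministic guarantees]\label{prop:det}
Let $2\le S<m$, and let $A_1,A_2,\dots$ be fixed matrices with unit norm columns. Suppose that, at some time $t$, a causal estimator has error at most $C\eps$ for all noise bounded by $\eps$ and all sequences with a constant support of size $S$ and nonzero magnitudes above a given level. Then, even if the estimator is told the support,
\[
n\log(1+2C)\ge\frac s2\log\frac m{4s},\qquad s:=\lfloor S/2\rfloor .
\]
\end{proposition}

\section{Conclusions}
For sequences with few small entries, stable recursive recovery takes $\Theta(S+S_a\log(m/S_a))$ measurements per frame. CUSUM-CS attains this order over an unlimited horizon, without initialization and under Gaussian noise. Its error on any sequence is controlled by a deterministic recursion, which also covers slowly growing coefficients and stationary random signals.

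We have not optimized the constants or tested the algorithm numerically. It remains open whether similar results hold for partial Fourier measurements, or for noise that depends on the matrices.

\appendix

\subsection{One-Step Bound: Proofs of Lemma \ref{lem:cs} and Theorem \ref{thm:one}}\label{app:one}

We use the following published facts. Let $\Gamma$ be a $k\times m$ matrix, and $g\in\mathbb{R}^m$, $\gamma\in\mathbb{R}^k$ vectors, each with i.i.d.\ $\Nor(0,1)$ entries.
\begin{itemize}
\item (Gordon's theorem, \cite[Theorem 9.21]{fr}.) For a set $H$ of unit vectors and $s>0$, with probability at least $1-e^{-s^2/2}$,
\[
\inf_{h\in H}\|\Gamma h\|\ge k/\sqrt{k+1}-\E\sup_{h\in H}g'h-s .
\]
\item (\cite[Ch.~2]{wain}.) $\Prob(\|\gamma\|>2\sqrt k)\le e^{-k/2}$, and $\Prob(|\|\gamma\|^2-k|>s\sqrt k)\le2e^{-s^2/8}$ for $0<s<\sqrt k$.
\end{itemize}
Also, if $Y$ is a sum of independent $[0,1]$-valued variables, convexity of the exponential gives
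\begin{equation}\label{eq:chernoff}
\E e^Y\le\exp((e-1)\E Y).
\end{equation}
Recall that $k=5\cdot10^5K$.

\subsubsection{Proof of Lemma \ref{lem:cs}}
Let $H=\{h:\|h\|=1,\ \|h\|_c\le\sqrt k/10\}$. For $h\in H$,
\[
g'h\le\sqrt6\,\|h\|_c+\big\|(|g|-\sqrt{6c})_+\big\| .
\]
Shifting the Gaussian density shows that $\E(|g_i|-s)_+^2\le e^{-s^2/2}$ for $s\ge0$. By admissibility, $\sum_ie^{-3c_i}\le e^{-4}k$. Hence $\E\sup_Hg'h\le(\sqrt6/10+e^{-2})\sqrt k\le0.39\sqrt k$. Since $k/\sqrt{k+1}\ge0.99\sqrt k$, Gordon's theorem with $s=\sqrt k/10$ gives $\|Fh\|\ge1/2$ on $H$, with probability at least $1-e^{-k/200}$. A unit vector outside $H$ has $\lambda\|h\|_c>1/2$. So on this event
\begin{equation}\label{eq:lowerF}
\|Fh\|+\lambda\|h\|_c\ge\|h\|/2\quad\text{for all }h .
\end{equation}
Put $h=\xhat-\bar x$ and $f=y^{(1)}-F\bar x$. Optimality of $\xhat$ gives
\[
\|Fh\|-\|f\|\le\|f-Fh\|\le\|f\|+\lambda(\|\bar x\|_c-\|\bar x+h\|_c)\le\|f\|+\lambda(2\|h_U\|_c-\|h\|_c).
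\]
By Cauchy--Schwarz, $2\lambda\|h_U\|_c\le30\sqrt{K/k}\,\|h\|\le0.043\|h\|$. With (\ref{eq:lowerF}) this yields $0.457\|h\|\le2\|f\|$. \done

\subsubsection{Proof of Theorem \ref{thm:one}}
The event $\Ev$ will be the intersection of three events $\Ev^{(1)},\Ev^{(2)},\Ev^{(3)}$.

\emph{Step 1: the error of $\xhat$.} Let $U=\{i:c_i\le Kx_i^2/\rho^2\}$. The load bound gives $\sum_{i\in U}c_i\le9K$ and $\|x_{U^c}\|\le3\rho$. Let $\bar x$ equal $x$ on $U$ and zero elsewhere. Let $\Ev^{(1)}$ be the event that (\ref{eq:lowerF}) holds, $\|w\|\le\eps$, and $\|F(x-\bar x)\|\le2\|x-\bar x\|$. On it, $\|w^{(1)}\|,\|w^{(2)}\|\le\sqrt2\rho$, and $v:=x-\xhat$ satisfies
\[
\|v\|\le4.4(\sqrt2+6)\rho+3\rho\le36\rho .
\]

\emph{Step 2: the law of $z$.} Condition on $F$ and $w$. This fixes $v$ and leaves $B$ Gaussian. Put $\omega^2=\|v\|^2+\|w^{(2)}\|^2$.

If $\omega=0$, then $r=0$ and $\xtil=\xhat=x$. Then $\bar c$ equals $2$ on the support of $\xhat$ and $\min(L,c+2)$ elsewhere, so $\sum_ie^{-\bar c_i}\le me^{-L}+2e^{-2}k\le k$. All claims hold with $\nu=0$ and no further event.

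Now let $\omega>0$, so that $r\ne0$ almost surely. Let $u=v/\|v\|$ (any unit vector if $v=0$) and $\Pi=I-uu'$. We may write $\sqrt kB=\gamma u'+\Gamma\Pi$ with $\gamma,\Gamma$ independent and standard Gaussian. Then $r=\|v\|\gamma/\sqrt k+w^{(2)}$ is a function of $\gamma$. Therefore $g:=\Gamma'r/\|r\|$ is $\Nor(0,I_m)$ and independent of $\gamma$, and
\begin{equation}\label{eq:corr}
\sqrt k\,B'r/\|r\|=\Pi g+u\,\gamma'r/\|r\| .
\end{equation}
Set $\chi=(\|\gamma\|^2-k)/\sqrt k$ and $\psi=\gamma'w^{(2)}/\|w^{(2)}\|$, with $\psi=\gamma_1$ if $w^{(2)}=0$. Since $\xtil-x=B'r-v$, direct substitution gives
\begin{align*}
\eta&:=\frac{\sqrt k(\xtil-x)}{\|r\|}=\Pi g+\zeta u,\qquad \zeta:=\frac{\|v\|\chi+\|w^{(2)}\|\psi}{\|r\|},\\
\|r\|^2&=\omega^2+\big(\|v\|^2\chi+2\|v\|\|w^{(2)}\|\psi\big)/\sqrt k .
\end{align*}
Let $\Ev^{(2)}=\{|\chi|\le\sqrt k/4,\ |\psi|\le\sqrt k/4\}$. On it, $\omega^2/2\le\|r\|^2\le3\omega^2/2$, and so $\zeta^2\le2(\chi^2+\psi^2)$. On $\Ev^{(1)}\cap\Ev^{(2)}$,
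\begin{equation}\label{eq:r}
\|r\|^2\le1.5(36^2+2)\rho^2\le2000\rho^2 .
\end{equation}

\emph{Step 3: the vector $\nu$.} Let $\nu=\eta^2/100$ on $\Ev^{(2)}$ and $\nu=0$ otherwise. Let $\bar\chi$ equal $\chi$ on $\Ev^{(2)}$ and zero otherwise. Then
\[
\sum_{i\in G}\nu_i\le\|(\Pi g)_G\|^2/50+(\bar\chi^2+\psi^2)/25,
\]
and the two terms on the right are independent. The vector $(\Pi g)_G$ is centered Gaussian with covariance at most $I$. So the exponential of the first term has mean at most $(1-1/25)^{-|G|/2}\le1.03^{|G|}$. Integrating the tail bound for $\chi$ gives $\E e^{0.08\bar\chi^2}\le1+0.16/(0.125-0.08)\le4.6$. Also, $\E e^{0.08\psi^2}=0.84^{-1/2}\le1.1$. By Cauchy--Schwarz, the exponential of the second term has mean at most $2.3$. Since $2.3\cdot1.03^{|G|}\le e^{|G|}$ for $|G|\ge1$, this proves (\ref{eq:mgf}).

By (\ref{eq:r}), $K(\xtil-x)^2=100K\|r\|^2\nu/k\le\rho^2\nu$ on $\Ev^{(1)}\cap\Ev^{(2)}$, which completes (\ref{eq:oneerr}). Next, $z=\sqrt kx/\|r\|+\eta$ and $(a+b)^2\ge a^2/2-b^2$. So on the same event
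\[
z^2/100\ge kx^2/(200\|r\|^2)-\nu\ge Kx^2/\rho^2-\nu .
\]
Thus $\bar c$ obeys the bound in (\ref{eq:onecost}).

\emph{Step 4: $\bar c$ is admissible.} Let $\kappa(s)=\min(1,e^s)$, which is nondecreasing and $1$-Lipschitz. By (\ref{eq:update}),
\[
e^{-\bar c_i}\le e^{-L}+e^{-2}\kappa(z_i^2/100-c_i).
\]
If $\xhat_i=0$, then (\ref{eq:corr}) gives $z_i=g_i+\xi u_i$ with $\xi=\gamma'r/\|r\|-u'g$. Hence
\[
\kappa(z_i^2/100-c_i)\le\kappa(g_i^2/50-c_i)+\xi^2u_i^2/50 .
\]
For the at most $k$ other indices we use $\kappa\le1$. The sum $Y=\sum_i\kappa(g_i^2/50-c_i)$ has mean at most $1.03k$, so (\ref{eq:chernoff}) gives $\Prob(Y>3k)\le e^{-k}$. Let $\Ev^{(3)}=\{Y\le3k,\ |u'g|\le\sqrt k\}$. On $\Ev^{(2)}\cap\Ev^{(3)}$ we have $\xi^2\le(\|\gamma\|+\sqrt k)^2\le5k$, and therefore
\[
\sum_ie^{-\bar c_i}\le2e^{-5}k+e^{-2}(k+3k+0.1k)<k .
\]
So $c^+=\bar c$, which proves (\ref{eq:onecost}).

Finally, adding the exceptional probabilities,
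\[
\Prob(\Ev^c)\le(e^{-k/200}+e^{-7K}+e^{-k/2})+(2e^{-k/128}+2e^{-k/32})+(e^{-k}+2e^{-k/2})\le e^{-6K}.
\]
\done

\subsection{Stability: Proofs of the Key Lemmas}\label{app:key}

\begin{fact}\label{fact}
For scalars $c,q\ge0$ and $0\le\hat b\le b$, let
\[
D=(c-q)_+,\qquad R=\big(\min(c,\hat b)-\min(q,\hat b)\big)_+,\qquad X=\min(q,b)-\min(q,\hat b).
\]
Then $0\le R\le D$, $0\le X\le\min(q,b)$, $R=0$ unless $q\le b$, and
\[
(c-\hat b)_+-(q-b)_+\le D-R+X .
\]
\end{fact}
\emph{Proof:} Only the last claim needs an argument. Its left side equals $[(c-\hat b)_+-(q-\hat b)_+]+X$. If $c\ge q$, the bracket equals $D-R$. Otherwise it is at most $0$, and $D=R=0$. \done

\emph{Proof of Lemma \ref{lem:excess}:} Let $b=Kx_s^2/\rho_s^2$. Let $\hat b=Kx_s^2/\hat\rho_s^2$ if $\Ev_s$ occurs, and $\hat b=0$ if it does not. In both cases
\[
c_{s+1}\le\min\{L,\ (c_s-\hat b)_++\nu_s+2\}.
\]
In the first case this is (\ref{eq:onecost}). In the second it holds because a cost never rises by more than $2$ and never exceeds $L$. Define $R_s,X_s$ by applying Fact \ref{fact} entrywise to $(c_s,q_s,\hat b,b)$. The recursion for $D_s$ follows from (\ref{eq:ref}) and $\min(L,\beta_1)-\min(L,\beta_2)\le(\beta_1-\beta_2)_+$.

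We have $\|X_s\|_1\le\Psi(q_s,x_s,\rho_s)\le K$. If $s$ is not bad, then $\hat b=b$ and $X_s=0$. If $s$ is late, then $\Psi(c_s,x_s,\hat\rho_s)=9K$ by continuity, so $\|R_s\|_1\ge9K-\Psi(q_s,x_s,\hat\rho_s)\ge8K$. \done

\emph{Proof of Lemma \ref{lem:chain}:} Fix an index $i$ that has a visit, and omit it from the notation. Put $\xi_l=-R_l+X_l+\nu_l-3$. For a visit at time $s$, iterating Lemma \ref{lem:excess} gives
\begin{equation}\label{eq:unroll}
D_s\le\max\Big\{D_{s^-}+\sum_{l=s^-}^{s-1}\xi_l,\ \ \max_{s^-<\ell\le s}\sum_{l=\ell}^{s-1}\xi_l\Big\}.
\end{equation}
At the first visit, $s^-=\tau$ and $D_\tau\le s-\tau$. Indeed, either $\tau=1$ and $D_1=0$, or $D_\tau\le L\le s-\tau$. So $D_\tau$ is absorbed by replacing $-3$ with $-2$ in each summand, and
\[
D_s\le\sum_{l=\tau}^{s-1}X_l+M_s .
\]
At a later visit, (\ref{eq:unroll}) and $D_{s^-}-R_{s^-}\ge0$ give
\[
D_s\le D_{s^-}-R_{s^-}+\sum_{l=s^-}^{s-1}X_l+M_s .
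\]
Add these inequalities over the visits of $i$, and use $R_s\le D_s$ at the last one. The $D$ terms cancel, leaving
\[
\sum_{\text{visits of }i}R_s\le\sum_{l=\tau}^{s_j}X_l+\sum_{\text{visits of }i}M_s .
\]
Now sum over $i$. As $R_s$ is supported on $G_s$, the left side becomes $\sum_{s\in\Lambda}\|R_s\|_1\ge8Kj'$. Within $[\tau,s_j]$, $X_l$ vanishes outside $\Lambda$, so the right side is at most $Kj+W(\Lambda)$. \done

\emph{Proof of Lemma \ref{lem:noise}:} The visits and the times $s^-$ are deterministic. Bound each $e^{M_{s,i}}$ by the sum over $\ell$, and expand the product. Each resulting term selects one interval $[\ell,s-1]$ for each visit. Intervals that belong to the same $i$ are disjoint. So the term has the form $\exp\sum_l\sum_{i\in H_l}(\nu_{l,i}-2)$, where the sets $H_l$ are deterministic and $\sum_l|H_l|$ is the total length of the intervals. By (\ref{eq:mgf}) and successive conditioning, its mean is at most $\exp(-\sum_l|H_l|)$. Summing over the possible lengths gives a factor of at most $(1-e^{-1})^{-1}\le e^{1/2}$ for each visit. There are at most $Kj/5$ visits. \done

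\subsection{Stability: Proof of the Error Bounds in Theorem \ref{thm:main}}\label{app:main}

Suppose that $t$ is bad. Starting from $t$, step back to the preceding bad time for as long as it is at most $L$ earlier. This produces a chain $\Lambda$ that ends at $t$ and satisfies the hypothesis of Lemma \ref{lem:chain}. Let $j=|\Lambda|$. Either at least $j/2$ of its times are failed, or at least $j/2$ are late. In the second case Lemma \ref{lem:chain} gives $W(\Lambda)\ge3Kj$.

Now fix a chain with $j$ elements. Each time fails with conditional probability at most $e^{-6K}$ given the past. So at least $j/2$ of its times fail with probability at most $2^je^{-3Kj}$. By Lemma \ref{lem:noise}, $\Prob(W(\Lambda)\ge3Kj)\le e^{-2.9Kj}$. At most $L^{j-1}$ chains with $j$ elements end at $t$. Since $2L\le2K\le e^{0.9K}$,
\[
\Prob(t\text{ is bad})\le\sum_{j\ge1}L^{j-1}(2^j+1)e^{-2.9Kj}\le\sum_{j\ge1}(2Le^{-2.9K})^j\le\sum_{j\ge1}e^{-2Kj}\le e^{-K}.
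\]
If $t$ is not bad, then (\ref{eq:oneerr}) holds with $\rho=\rho_t$. This gives the first bound. By (\ref{eq:mgf}) for singletons and Markov's inequality, $\max_i\nu_{t,i}\le\log(em/\delta)$ with probability at least $1-\delta$. This gives the second. \done

\subsection{Stability: Proof of Statements 1--4 of Theorem \ref{thm:main}}\label{app:ref}

Let $V_t=\sum_{i\in N_t}q_{t,i}$ and $\phi_t=\Psi(q_t,x_t,\rho_t)$. Then $V_1=La_1$, $\phi_t\le V_t$, and (\ref{eq:ref}) gives
\begin{equation}\label{eq:V}
V_{t+1}\le V_t-\phi_t+5|N_t|+La_{t+1}.
\end{equation}
Summing over $t<T$ and using $\phi_T\le V_T$,
\begin{equation}\label{eq:total}
\sum_{t\le T}\phi_t\le\sum_{t\le T}(5|N_t|+La_t).
\end{equation}

\emph{Statement 1.} This follows from (\ref{eq:total}), because $\phi_t=K$ at overloaded times.

\emph{Statement 2.} If $t$ is not overloaded, each entry of magnitude at least $\eps\sqrt{L/K}$ gets $q_{t+1,i}=5$. Then $V_{t+1}\le5S+L(S_a+S_b)\le K/2$, so $t+1$ is not overloaded either. Hence, if $t$ is overloaded, so are all earlier times. In that case (\ref{eq:V}) gives $K\le V_t\le SL-(t-1)K/2$, and so $t<2SL/K$.

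For the remaining statements we use a recursion with no capacity limit. Let $p_{1,i}=L$ and
\[
p_{t+1}=\min\{L,\ (p_t-Kx_t^2/\eps^2)_++6\},\qquad I_{t,i}=\min\{p_{t,i},\ Kx_{t,i}^2/\eps^2\},\qquad I_t=\sum_iI_{t,i}.
\]
Note that $I_{t,i}\in[0,L]$ depends only on the history of coordinate $i$.

\begin{lemma}\label{lem:window}
If $t\ge2L^2$ and $I_s\le K/2$ for all $s\in[t-L^2-2L,\,t]$, then $\rho_t=\eps$.
\end{lemma}
This window contains at most $2L^2$ times, all larger than $L$.

\emph{Proof:} Let $Q_s=(q_s-p_s)_+$ and $t_0=t-L^2-L$. Iterating $L-p_{s+1,i}=(L-p_{s,i}+I_{s,i}-6)_+$ for $L$ steps gives $L-p_{t_0,i}\le\sum_{s=t_0-L}^{t_0-1}I_{s,i}$. Hence $\|Q_{t_0}\|_1\le LK/2$.

For $s\in[t_0,t]$, apply Fact \ref{fact} entrywise to $(q_s,p_s,Kx_s^2/\rho_s^2,Kx_s^2/\eps^2)$. This gives $Q_{s+1}\le(Q_s-R+X-1)_+$ with $0\le R\le Q_s$ and $X\ge0$. If $s$ is not overloaded, then $X=0$ and $Q_{s+1}\le(Q_s-1)_+$. If $s$ is overloaded, then $\sum_i(R_i-X_i)\ge\phi_s-I_s\ge K/2$, so $\|Q_{s+1}\|_1\le\|Q_s\|_1-K/2$.

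Thus $[t_0,t-1]$ contains at most $L$ overloaded times. It consists of $L+1$ blocks of length $L$, so some block contains none, and $Q=0$ just after that block. Whenever $Q_s=0$ with $s\in[t_0,t]$, we have $\Psi(q_s,x_s,\eps)\le I_s\le K$. Then $s$ is not overloaded and $Q_{s+1}=0$. By induction, $t$ is not overloaded. \done

\emph{Statement 3.} Let $s>L$, let $i\in N_s$ have age $j$, and put $b=Kx_{s,i}^2/\eps^2$. We claim that
\begin{equation}\label{eq:age}
I_{s,i}\le24+12L/j .
\end{equation}
This is clear if $j=1$ or $b\le24+12L/j$. Otherwise consider the $\lfloor j/2\rfloor\ge j/3$ times $l$ just before $s$. At each of them the age is at least $j/2$, so $Kx_{l,i}^2/\eps^2\ge b/4>6+3L/j$. Thus $p_{l+1,i}\le\max(6,\,p_{l,i}-3L/j)$. It follows that $p_{s,i}=6$, which proves (\ref{eq:age}).

Indices of age above $L$ contribute at most $36$ each. All others were added after time $1$. At most $S_a$ of these have age at most $d$, and each contributes at most $L$. For each $l=1,\dots,L$, at most $S_a$ of them have age in $(ld,(l+1)d]$. Therefore
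\[
I_s\le36S+LS_a+\sum_{l=1}^L\frac{12LS_a}{ld}\le36S+LS_a\Big(1+\frac{12(1+\log L)}{d}\Big)\le\frac K2 ,
\]
and Lemma \ref{lem:window} applies.

\emph{Statement 4.} We use the monotonicity argument of Loynes \cite{loynes}. In (\ref{eq:ref}), increasing $q_t$ cannot decrease $\rho_t$ or $q_{t+1}$. So restarting the recursion at time $2$, with all costs equal to $L$, cannot decrease $\rho_{t+1}$. By stationarity, the restarted value has the law of $\rho_t$. Hence $\Prob(\rho_t>\eps)$ is nonincreasing in $t$. Taking expectations in (\ref{eq:total}),
\[
tK\,\Prob(\rho_t>\eps)\le LS+t(5S+LS_a).
\]
The right side is at most $t\mu$ for $t\ge L$, which proves the first claim.

The same restart shows that $\E I_s$ is nonincreasing in $s$. The proof of (\ref{eq:total}) gives $\sum_{l\le s}I_l\le\sum_{l\le s}(6|N_l|+La_l)$. So $\E I_s\le6S+LS_a+LS/s\le\mu$ for $s\ge L$. If the coordinates are independent and $K\ge7\mu$, then (\ref{eq:chernoff}) applied to $I_s/L$ yields
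\[
\Prob(I_s>K/2)\le\exp\big(((e-1)\mu-K/2)/L\big)\le e^{-K/(4L)} .
\]
A union bound over the window of Lemma \ref{lem:window} finishes the proof. \done

\subsection{Lower Bounds: Proofs of Propositions \ref{prop:rate} and \ref{prop:det}}\label{app:lower}

For $s<m$ there are $J\ge(m/(4s))^{s/2}$ subsets of $\{1,\dots,m\}$ of size $s$ whose pairwise intersections have fewer than $s/2$ elements \cite[Lemma 10.12]{fr}. Let $u_j$ have entries $\pm1/\sqrt s$ on the $j$th subset and zeros elsewhere. Then $\|u_j-u_l\|>1$ for $j\ne l$. By averaging over uniformly random signs, the signs can be fixed so that $\E\|A_tu_j\|^2\le1$ for each $j$.

\emph{Proof of Proposition \ref{prop:rate}:} Take $s=S_a$. Let the signal be zero before time $t$, and let $x_t=3C\eps\,u_j$ with $j$ uniform. An error of at most $C\eps$ identifies $j$. The average signal power per measurement at time $t$ is at most $9C^2\eps^2/n=36C^2\sigma^2$. So the mutual information between $j$ and the data is at most the Gaussian channel capacity $\frac n2\log(1+36C^2)$. By Fano's inequality it is at least $\frac12\log J-\log2$. This gives the second bound.

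Suppose next that $n<S$. Fix a support $N$ of size $S$, with fixed large values before time $t$, and draw $(x_t)_N\sim\Nor(0,M^2I)$. Given the matrices, choose a unit vector $h$ supported on $N$ with $A_th=0$. Then $h'x_t\sim\Nor(0,M^2)$ is independent of the data. As $M\to\infty$, the success probability tends to $0$, while the probability that the sequence obeys Model \ref{modA} tends to $1$. This contradicts the hypothesis. \done

\emph{Proof of Proposition \ref{prop:det}:} Let $v$ be $S$-sparse with $\|A_tv\|\le\eps$. Choose $x$ with very large entries on a set of size $S$ that contains the support of $v$. Consider two sequences that equal $x$, without noise, before time $t$, and have $x_t=x\pm v$ and $w_t=\mp A_tv$. They produce the same data, so $\|v\|\le C\eps$. By scaling, $\|A_tv\|\ge\|v\|/C$ for all $S$-sparse $v$. With $s=\lfloor S/2\rfloor$, the points $A_tu_j$ therefore lie in the unit ball of $\mathbb{R}^n$ and are $1/C$-separated. Comparing volumes gives $J\le(1+2C)^n$. \done

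\begin{thebibliography}{99}
\bibitem{lscs} N. Vaswani, ``LS-CS-residual (LS-CS): Compressive sensing on least squares residual,'' \emph{IEEE Trans. Signal Process.}, vol. 58, no. 8, 2010. arXiv:0911.5524.
\bibitem{review} N. Vaswani and J. Zhan, ``Recursive recovery of sparse signal sequences from compressive measurements: A review,'' \emph{IEEE Trans. Signal Process.}, 2016. arXiv:1602.04518.
\bibitem{fr} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem{allerton} N. Vaswani, ``Stability (over time) of modified-CS and LS-CS for recursive causal sparse reconstruction,'' arXiv:1006.4818, 2010.
\bibitem{zv} J. Zhan and N. Vaswani, ``Time invariant error bounds for modified-CS based sparse signal sequence recovery,'' \emph{IEEE Trans. Inf. Theory}, 2015. arXiv:1305.0842.
\bibitem{ms} H. Mansour and R. Saab, ``Recovery analysis for weighted $\ell_1$-minimization using a null space property,'' arXiv:1412.1565, 2014.
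\bibitem{mota} J. Mota, N. Deligiannis, A. Sankaranarayanan, V. Cevher, and M. Rodrigues, ``Adaptive-rate sparse signal reconstruction with application in compressive background subtraction,'' arXiv:1503.03231, 2015.
\bibitem{brr} A. Balavoine, C. Rozell, and J. Romberg, ``Discrete and continuous-time soft-thresholding with dynamic inputs,'' arXiv:1405.1361, 2014.
\bibitem{cbr} A. Charles, A. Balavoine, and C. Rozell, ``Dynamic filtering of time-varying sparse signals via $\ell_1$ minimization,'' arXiv:1507.06145, 2015.
\bibitem{zs} J. Ziniel and P. Schniter, ``Dynamic compressive sensing of time-varying signals via approximate message passing,'' \emph{IEEE Trans. Signal Process.}, 2013.
\bibitem{rmt} L. Ramesh, C. R. Murthy, and H. Tyagi, ``Sample-measurement tradeoff in support recovery under a subgaussian prior,'' arXiv:1912.11247, 2019.
\bibitem{bcw} A. Belloni, V. Chernozhukov, and L. Wang, ``Square-root lasso: Pivotal recovery of sparse signals via conic programming,'' \emph{Biometrika}, 2011.
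\bibitem{abb} B. Adcock, A. Bao, and S. Brugiapaglia, ``Correcting for unknown errors in sparse high-dimensional function approximation,'' \emph{Numer. Math.}, 2019.
\bibitem{bw} B. Bah and R. Ward, ``The sample complexity of weighted sparse approximation,'' arXiv:1507.06736, 2015.
\bibitem{jm} A. Javanmard and A. Montanari, ``Confidence intervals and hypothesis testing for high-dimensional regression,'' \emph{J. Mach. Learn. Res.}, 2014.
\bibitem{page} E. S. Page, ``Continuous inspection schemes,'' \emph{Biometrika}, 1954.
\bibitem{aw} P. Auer and M. K. Warmuth, ``Tracking the best disjunction,'' \emph{Machine Learning}, 1998.
\bibitem{dmm} D. Donoho, A. Maleki, and A. Montanari, ``Message-passing algorithms for compressed sensing,'' \emph{Proc. Natl. Acad. Sci.}, 2009.
\bibitem{pw} E. Price and D. Woodruff, ``$(1+\eps)$-approximate sparse recovery,'' in \emph{Proc. FOCS}, 2011.
\bibitem{dipw} K. Do Ba, P. Indyk, E. Price, and D. Woodruff, ``Lower bounds for sparse recovery,'' in \emph{Proc. SODA}, 2010.
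\bibitem{wain} M. J. Wainwright, \emph{High-Dimensional Statistics}. Cambridge Univ. Press, 2019.
\bibitem{loynes} R. M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, 1962.
\end{thebibliography}

\end{document}
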